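\documentclass[aps,prl,amsmath,amssymb,twocolumn]{revtex4}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\jb}[1]{\langle #1 \rangle}

\begin{document}

\title{Pre-classicality and triad orientation in the vacuum Bianchi I
loop quantum cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}

The Hamiltonian constraint of the loop quantized vacuum Bianchi I model
is a partial difference equation. Its pre-classical solutions are those
whose lattice scale oscillations die out at large triads. Working with
the exact coefficients, we construct, in every sector that avoids zero
volume, gauge invariant wave packets which are pre-classical for an
entire orientation of the triad and approach a prescribed superposition
of Kasner waves. No separable Kasner solution has this property. We also
prove that this cannot be extended to the other orientation: in any
sector, a solution which is pre-classical for both is a sum of functions
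of one triad component each, and so contains only the flat Kasner modes.

\end{abstract}

\maketitle

Loop Quantum Gravity quantizes the gravitational field without reference
to a background metric \cite{LQGRev}. Its dynamics can be followed in
most detail in the homogeneous models of Loop Quantum Cosmology
\cite{LQCRev}. There the Hamiltonian constraint becomes a difference
equation in the triad eigenvalues, which can be continued across the
classical singularity \cite{Sing,HomCosmo,Spin}.

This equation is of higher order than the Wheeler-De Witt equation, and
its additional solutions change sign from one lattice point to the next.
The notion of {\em pre-classicality} was introduced to select solutions
which are free of such behavior at large triads \cite{DynIn}. Approximate
solutions of this kind can be built in a bounded region
\cite{FundamentalDiffEqn}. The global version of the criterion asks for
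exact solutions whose sign oscillations are asymptotically suppressed
\cite{GenFunction}, and it is much harder to meet.

For the vacuum Bianchi I model, Cartin and Khanna found no such solution
on the integer lattice \cite{CartinKhanna}. They replaced the inverse
triad coefficient by its leading term and expanded a generating function
in integer powers. Date then showed that the other lattices provided by
Bohr quantization \cite{Bohr} do carry separable solutions which are
pre-classical for positive triad labels \cite{Date}. His analysis used
real separation constants, treated the coefficient to leading order, and
excluded the half-integer lattice on numerical grounds. It left open
pre-classicality for both signs of the labels, as well as the
construction of packets peaked on Kasner solutions. Subsequent work,
partly numerical, indicated that separable sequences with a negative
separation constant oscillate on the far side of the singularity
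\cite{CartinKhannaSeparable}; see also \cite{ConnorsKhanna}. Later
quantizations changed the ordering and the step size of the constraint
and obtained physical states by other means \cite{Chiou,MMP,AWE,MMW}.
They do not decide these questions for the original equation.

Here we answer both questions, for the exact coefficients and without
assuming separability. Superpositions turn out to behave better than
their separable constituents, whose oscillations can cancel by
interference in seven of the eight octants of triad space. The eighth
octant is a true obstruction.

Let $\mu_I \in \mathbb{R}$ label the triad eigenvalues, let $2\mu_0$ be
the step size, and put $x_I := \mu_I/2\mu_0$. Denote by $t(\vec{x})$ the
wave function multiplied by the volume eigenvalue, which is proportional
to $\sqrt{|x_1x_2x_3|}$. The constraint reads \cite{Spin,Date},
\begin{eqnarray}
&& \left[\, d(x_3)\Delta_1\Delta_2 + \text{cyclic}\,\right] t = 0\ ,
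\label{Constraint}\\
&& d(x) := \left|1 + \frac{1}{2x}\right|^{\frac12} -
\left|1 - \frac{1}{2x}\right|^{\frac12} , \quad d(0) := 0\ , \nonumber
\end{eqnarray}
where $\Delta f(x) := f(x+1) - f(x-1)$. One has $t = 0$ whenever some
$x_I$ vanishes. The equation couples only points in the same {\em
sector}, $x_I = \nu_I + n_I$ with $\nu_I \in [0,1)$ fixed and $n_I \in
\mathbb{Z}$. The signs of the $x_I$ divide a sector into eight octants,
and the sign of $x_1x_2x_3$ is the orientation of the triad. Gauge
invariance requires $t$ to be invariant under the group $\Gamma$, of
order four, which reverses pairs of signs. Since $\Gamma$ permutes the
four positively oriented octants, a gauge invariant statement about one
side of the singularity has to cover all four.

The function $d$ is odd and is positive for $x > 0$. For $x \ge \frac12$,
\begin{equation}\label{Series}
d(x) = 2\sum_{j\ \text{odd}} \binom{1/2}{j} (2x)^{-j}
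= \frac{1}{2x} + \frac{1}{64x^3} + \cdots
\end{equation}
and all the coefficients are positive. Set $\rho(x) := 1/d(x)$ for $x
\ne 0$, $\rho(0) := 0$, and $T := \rho\Delta$. Then (\ref{Constraint})
gives
\begin{equation}\label{TForm}
(T_1T_2 + T_2T_3 + T_3T_1)\, t = 0
\end{equation}
at every point, the three terms vanishing separately where some $x_I =
0$. We will write $\nabla f(x) := f(x+1) - f(x)$, $\jb{x} :=
\sqrt{1+x^2}$ and $L(x) := \log(2 + |x|)$. By (\ref{Series}), on any
fixed lattice both $\nabla^j d$ and $\nabla^j(\rho - 2x)$ are
$O(\jb{x}^{-1-j})$ for $j \ge 0$. The letter $C$ denotes constants which
may change from line to line.

We need a quantitative form of the criterion of \cite{GenFunction}. Call
$t$ {\em pre-classical in an octant} if there are integers $k \ge 1$, $m
\ge 0$ such that, for every subset $S$ of $\{1,2,3\}$,
\begin{equation}\label{PreClass}
\Big|\Big(\prod_{I \in S}\nabla_I^k\Big) t\,\Big| \le C \prod_{I \in S}
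L(x_I)^{-2} \prod_{I \notin S} \jb{x_I}^m
\end{equation}
whenever all the points involved lie in that octant. The operator
$\nabla^k$ lowers a power of $x$ by $k$, but only multiplies $(-1)^n$ by
$(-2)^k$. So (\ref{PreClass}) allows any power law growth of the slowly
varying part, and asks the alternating part to decay, if only
logarithmically. The same definition applies to a sequence in one
variable on a half line.

Consider first the separated equation,
\begin{equation}\label{Ode}
\Delta Z(x) = 4\lambda\, d(x) Z(x)\ ,
\end{equation}
where $4\lambda$ is the constant $\beta$ of \cite{Date}. A product of
three solutions solves (\ref{Constraint}) if $\lambda_1\lambda_2 +
\lambda_2\lambda_3 + \lambda_3\lambda_1 = 0$. For $|\mathrm{Re}\,\lambda|
< 1$ we construct a solution by the usual variation of constants
\cite{BenzaidLutz}. The sequences $z_1 = x^{\lambda}$ and $z_2 = (-1)^n
x^{-\lambda}$ satisfy (\ref{Ode}) with errors $O(x^{-3})|z_j|$, and their
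Casoratian tends to $2$ in modulus. Write $Z = c_1(x) z_1 + c_2(x) z_2$
at the two points $x-1$ and $x$. Then $\nabla \vec{c} =
\mathcal{E}\vec{c}$, where the diagonal entries of $\mathcal{E}$ are
$O(x^{-3})$, $\mathcal{E}_{12} = O(x^{-3-2\mathrm{Re}\lambda})$ and
$\mathcal{E}_{21} = O(x^{-3+2\mathrm{Re}\lambda})$. These are summable,
so a convergent infinite product gives a unique solution with $\vec{c}
\to (1,0)$. Summing the equation from infinity gives $c_2 =
O(x^{-2+2\mathrm{Re}\lambda})$ and then $c_1 = 1 + O(x^{-2})$. Hence
\begin{equation}\label{Jost}
Z(x;\lambda) = x^{\lambda}\left(1 + O(x^{-2})\right) , \quad x \to
+\infty\ ,
\end{equation}
locally uniformly in $\lambda$. The recurrence extends $Z$ to all real
$x$, and $Z$ is holomorphic in $\lambda$. A second solution is $(-1)^n
Z(x;-\lambda)$. The sequences of \cite{Date} have $0 < |\lambda| <
\frac14$, and the second solution either decays or is tuned away. They
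therefore satisfy (\ref{PreClass}) for $x > 0$, with $k = 1$.

For wave packets we need imaginary constants, as in the spectral
treatments of the later models \cite{MMP}. Put $Z_\omega(x) :=
Z(x;i\omega)$ with $\omega$ real, so that the second solution is $(-1)^n
\bar{Z}_\omega$. For two solutions with the same $\omega$, (\ref{Ode})
shows that
\begin{equation}\label{Flux}
J(Y,Z) := \tfrac12\left[\bar{Y}(x-1)Z(x) + \bar{Y}(x)Z(x-1)\right]
\end{equation}
is independent of $x$. By (\ref{Jost}), $J(Z_\omega,Z_\omega) = 1$, so
$Z_\omega$ never vanishes. Since $d$ is odd, $Y(x) := Z_\omega(-x)$ is
also a solution, and on each lattice
\begin{equation}\label{Connection}
Z_\omega(x) = r(\omega) Z_\omega(-x) + \tilde{r}(\omega) (-1)^n
\bar{Z}_\omega(-x)\ ,
\end{equation}
with $r$ and $\tilde{r}$ smooth in $\omega$. One has $J(Y,(-1)^n\bar{Y})
= 0$ and hence $r = J(Y,Z_\omega)$. On the lattice $\nu = \frac12$ we may
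evaluate this at $x = \frac12$, which gives
\begin{equation}\label{Positive}
r = \tfrac12\left(|Z_\omega(\tfrac12)|^2 +
|Z_\omega(-\tfrac12)|^2\right) > 0\ .
\end{equation}

Let $\mathcal{K}$ be the part of the cone $\omega_1\omega_2 +
\omega_2\omega_3 + \omega_3\omega_1 = 0$ on which $\sum_I\omega_I > 0$
and no $\omega_I$ vanishes. Its normal is $\vec{N} = (\omega_2+\omega_3,
\omega_3+\omega_1, \omega_1+\omega_2)$. On the cone $N_2N_3 = \omega_1^2$,
and cyclically, so {\em all three components of $\vec{N}$ are positive}.
We parameterize $\mathcal{K}$ by the projection $\omega_\perp$ of
$\vec{\omega}$ orthogonal to $(1,1,1)$. For a smooth function $A$ of
compact support in $\mathcal{K}$, and a sector with all $\nu_I \ne 0$,
define
\begin{equation}\label{Packet}
t_A(\vec{x}) := \int A(\vec{\omega}) \prod_I Z_{\omega_I}(x_I)\,
\dd^2\omega_\perp\ .
\end{equation}
This is an exact solution of (\ref{Constraint}).

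In a given octant, insert (\ref{Connection}) for each negative $x_I$. The
resulting terms are labeled by signs $\epsilon_I$, with $\epsilon_I = -1$
if the alternating solution is chosen in direction $I$. Apart from
factors $(-1)^{n_I}$, each term is an integral with the phase $\sum_I
\epsilon_I \omega_I L(x_I)$. By (\ref{Jost}) and the Cauchy estimates,
its amplitude and all $\omega$-derivatives of that amplitude are bounded
uniformly in $\vec{x}$. Suppose that the $\epsilon_I$ are not all equal.
Then no nonzero vector $(\epsilon_I y_I)$ with $y_I \ge 0$ is proportional
to $\vec{N}$. By compactness, the gradient of the phase along
$\mathcal{K}$ is at least a constant times $\sum_I L(x_I)$ on the support
of $A$. Repeated integration by parts shows that the term is
$O((\sum_I L(x_I))^{-M})$ for every $M$.

The term with all $\epsilon_I = +1$ is bounded, and by (\ref{Jost}) a
first difference in direction $I$ gains a factor $\jb{x_I}^{-1}$ in it.
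The term with all $\epsilon_I = -1$ occurs only when all three $x_I$ are
negative. Thus $t_A$ satisfies (\ref{PreClass}), with $k = 1$ and $m =
0$, in the other seven octants.

The exceptional octant is negatively oriented, and this makes it possible
to impose gauge invariance. Extend a packet $t_{A'}$ by zero outside its
sector and set $t := \sum_{g \in \Gamma} t_{A'} \circ g$. Reversing a sign
preserves (\ref{Constraint}), and $\Gamma$ preserves the orientation. So
$t$ is a gauge invariant solution, pre-classical in every positively
oriented octant. The elements of $\Gamma$ which preserve the sector
reverse only directions with $\nu_I = \frac12$. In the first octant (all
$x_I > 0$) of the original sector, the non-alternating part of $t$
therefore has the amplitude $A'\,(1 + \sum r(\omega_I) r(\omega_J))$. The
sum runs over pairs $I < J$ with $\nu_I = \nu_J = \frac12$. The bracket is
positive by (\ref{Positive}), so we can choose $A'$ to make this
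amplitude equal to any given $A$. We have obtained our first result.

(A) {\em Let all $\nu_I \ne 0$, the value $\frac12$ being allowed. For
every smooth $A$ of compact support in $\mathcal{K}$ there is an exact,
gauge invariant solution of (\ref{Constraint}) which is pre-classical in
all positively oriented octants. In the first octant of the sector
$\vec{\nu}$ it obeys, for every $M$ and as $|\vec{x}| \to \infty$,}
\begin{eqnarray}
t & = & \psi_A + O\Big(\sum_I x_I^{-2}\Big) +
O\left((\log|\vec{x}|)^{-M}\right) , \label{Asymptotic}\\
\psi_A & := & \int A(\vec{\omega})\, e^{i\vec{\omega}\cdot\vec{y}}\,
\dd^2\omega_\perp\ , \quad y_I := \log x_I\ . \nonumber
\end{eqnarray}

The function $\psi_A$ solves the Wheeler-De Witt equation
$\sum_{I<J}\partial_{y_I}\partial_{y_J}\psi = 0$, and for $A \ne 0$ it
dominates the errors. Indeed, by Plancherel's theorem its $L^2$ norm on
the planes $\sum_I y_I = R$ is a nonzero constant. By non-stationary
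phase it decays rapidly, for $R > 0$, outside any conical neighborhood of
the directions $\vec{N}$ belonging to the support of $A$. Inside a narrow
such neighborhood its maximum is thus at least of order $1/R$, while the
errors are $O(R^{-M})$ and the lattice spacing in $\vec{y}$ is
exponentially small.

In particular, take $A$ to be $e^{-i\vec{\omega}\cdot\vec{y}_0}$ times a
narrow bump around $\vec{\omega}_0$. The packet then travels along the
line through $\vec{y}_0$ in the direction $\vec{N}(\vec{\omega}_0)$, which
is the Kasner solution with exponents $\omega_{0I}/\sum_J\omega_{0J}$.
These are the four parameters' worth of peaked states envisaged in
\cite{Date}.

Passing through zero volume does not by itself prevent pre-classicality
in the first octant. Suppose that $\nu_3 \ne 0, \frac12$. In each direction
with $\nu_I = 0$, replace $Z_\omega(x)$ in (\ref{Packet}) by
$Z_\omega(|x|) - (-1)^n \bar{Z}_\omega(|x|) Z_\omega(0)/\bar{Z}_\omega(0)$.
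This is an even solution of (\ref{Ode}) which vanishes at $x = 0$. No
gauge transformation preserving the sector reverses $x_3$, so $\epsilon_3
= +1$ in every term in the first octant. The same argument, with $r = 1$
in the integer directions, gives (\ref{PreClass}) and (\ref{Asymptotic})
in that octant.

We now turn to the remaining octant and prove the following.

(B) {\em In any sector, a solution of (\ref{Constraint}) which is
pre-classical in all eight octants has the form}
\begin{equation}\label{Flat}
t(\vec{x}) = f_1(x_1) + f_2(x_2) + f_3(x_3)\ .
\end{equation}

Any such sum solves (\ref{Constraint}). It corresponds to waves with two
vanishing $\omega_I$, that is, to the Kasner exponents $(1,0,0)$ of flat
space-time. The plan is to pair $t$ with solutions of the flow
$\partial_\tau v = -Tv$, one for each direction. This turns (\ref{TForm})
into an ordinary wave equation in three flow parameters, and
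pre-classicality will make its solution decay too fast to be nonzero.
Most of the work goes into the decay of the flow.

The key input is that, for $\omega \ne 0$, {\em the function $P(x) :=
|Z_\omega(x)|^2$ is strictly decreasing for $x \ge -\frac12$}. This is a
discrete relative of Hartman's theorem on the complete monotonicity of
sums such as $J_\mu^2 + Y_\mu^2$ for Bessel functions \cite{Hartman}.
With $Q(x) := \mathrm{Im}[\bar{Z}_\omega(x-1)Z_\omega(x)]$, the
recurrence (\ref{Ode}) gives
\begin{eqnarray}
Q(x) + Q(x+1) & = & 4\omega\, d(x) P(x)\ , \label{PQ}\\
P(x-1) - P(x+1) & = & 4\omega\, d(x)\left[Q(x) - Q(x+1)\right] .
\nonumber
\end{eqnarray}
On a given lattice this linear system has a three dimensional space of
solutions. It is also obeyed if $Z_\omega$ is replaced by $Z_\omega +
c(-1)^n\bar{Z}_\omega$. Its solutions therefore have first components
$c'|Z_\omega|^2 + \mathrm{Re}[\bar{c}(-1)^n Z_\omega^2]$. By (\ref{Jost}),
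$P$ is the only one of these which tends to $1$.

Call $F$ completely monotone on a half line if it is there the Laplace
transform of a positive measure. Products and convergent sums of such
functions are again completely monotone. By (\ref{Series}), $d$ has this
property on $x \ge \frac12$. For $F$ completely monotone on $x \ge
\frac12$ define, on that half line,
\begin{eqnarray*}
F^\sharp(x) & := & \sum_{j \ge 0} (-1)^j\, d(x+j) F(x+j)\ , \\
(\mathcal{L}F)(x-1) & := & -\sum_{j \ge 0} d(x+2j)\, \nabla
F^\sharp(x+2j)\ .
\end{eqnarray*}
If the product $dF$ equals $\int e^{-x\xi}\sigma(\dd\xi)$, then $F^\sharp$
and $-\nabla F^\sharp$ are obtained by multiplying $\sigma$ by
$(1+e^{-\xi})^{-1}$ and by $\tanh(\xi/2)$ respectively. So they are
completely monotone, and so is $\mathcal{L}F$ on $x \ge -\frac12$. As $d$
and $F^\sharp$ are positive and decreasing,
\[
(\mathcal{L}F)(x-1) \le d(x) F^\sharp(x) \le d(x)^2 F(x)\ .
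\]
Hence $(\mathcal{L}^j 1)(x-1) \le d(x)^2 \cdots d(x+j-1)^2$. The series
$\tilde{P} := \sum_{j \ge 0} (4\omega)^{2j}\mathcal{L}^j 1$ thus converges
for every $\omega$ and tends to $1$ at infinity. It satisfies $\tilde{P} =
1 + 16\omega^2\mathcal{L}\tilde{P}$, so the pair $(\tilde{P},
4\omega\tilde{P}^\sharp)$ solves (\ref{PQ}) for $x \ge \frac12$. Therefore
$P = \tilde{P}$. This function is completely monotone and not constant,
so it is strictly decreasing.

Next consider the flow on one lattice. Reflection commutes with $T$, so
we may assume $0 \le \nu \le \frac12$. Take real, finitely supported
initial data. If $\nu = 0$ take $v(0) = 0$, a condition which the flow
preserves. Summation by parts shows that the growth rate of $\sum
\jb{x}^{2p} v^2$ is bounded for each $p$, because
$\nabla(\jb{x}^{2p}\rho) = O(\jb{x}^{2p})$. The bound is uniform when
$\rho$ is truncated at large values. Removing the truncation gives a
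unique solution $v(\tau,x)$, smooth in $\tau$ and rapidly decreasing in
$x$. Its difference $a := \nabla v$ obeys $\partial_\tau a = -Ba$, where
\begin{eqnarray}
(Ba)(x) & = & \rho(x+1)\,a(x+1) - \rho(x)\,a(x-1) \nonumber\\
&& +\ \nabla\rho(x)\, a(x)\ . \label{Generator}
\end{eqnarray}
The first line is an antisymmetric Jacobi matrix with entries $O(\jb{x})$.
Since the reciprocals of these entries are not summable at either end,
Carleman's criterion \cite{Teschl} makes it skew-adjoint on its maximal
domain in $\ell^2$. The second line is bounded, so $-B$ generates a
strongly continuous group. We claim that for some $c > 0$,
\begin{equation}\label{Decay}
\|e^{-\tau B}\| \le C e^{-c\tau}\ , \quad \tau \ge 0\ .
\end{equation}

Let $B_0$ be the operator obtained by replacing the single value
$\rho(\nu)$ by zero. It is a direct sum of operators on $x \ge \nu$ and
$x \le \nu - 1$. Its diagonal is bounded below by some $c_0 > 0$, because
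$\rho$ is odd, increases strictly for $x \ge \frac12$, and $\nabla\rho \to
2$. Hence $\|(B_0+b)^{-1}\| \le (c_0 + \mathrm{Re}\,b)^{-1}$ for
$\mathrm{Re}\,b > -c_0$, and $B_0$ satisfies (\ref{Decay}). For $\nu = 0$
we have $B = B_0$ and are done.

For $\nu > 0$ the diagonal of $B$ need not be positive, since $\rho(\nu)$
diverges as $\nu \to 0$. However, $B - B_0 =
\rho(\nu)\,|\delta_{\nu-1} - \delta_\nu\rangle\langle\delta_{\nu-1} +
\delta_\nu|$ has rank one, where $\delta_x$ is the unit vector at $x$. Let
$g_+(b)$ and $g_-(b)$ be the diagonal elements of $(B_0+b)^{-1}$ at $\nu$
and $\nu-1$. Then $(B+b)^{-1}$ exists and is uniformly bounded on
$\mathrm{Re}\,b \ge 0$ provided that
\begin{equation}\label{Det}
D(b) := 1 + \rho(\nu)\left[g_-(b) - g_+(b)\right]
\end{equation}
is bounded away from zero there. Put $h := b\,(g_- - g_+)$. The identity
$b(B_0+b)^{-1}\delta_x = \delta_x - (B_0+b)^{-1}B_0\delta_x$ shows that
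$h$ is bounded on the closed right half plane, where it is also
holomorphic.

On the imaginary axis $h$ can be computed. Let $b = -4i\omega \ne 0$. The
sequence $a = \nabla Z_\omega$, restricted to $x \ge \nu$, is square
summable, and (\ref{Ode}) gives $(B_0+b)a = -bZ_\omega(\nu)\,\delta_\nu$.
Likewise, the difference of $Z_\omega(-x)$, restricted to $x \le \nu-1$,
is mapped to $bZ_\omega(-\nu)\,\delta_{\nu-1}$. Thus $bg_\pm = 1 -
Z_\omega(1\pm\nu)/Z_\omega(\pm\nu)$. Using $J(Z_\omega,Z_\omega) = 1$ and
the monotonicity of $P$,
\begin{equation}\label{Sign}
\mathrm{Re}\,h(-4i\omega) = \frac{1}{P(\nu)} - \frac{1}{P(-\nu)} > 0\ .
\end{equation}
Poisson's formula then gives $\mathrm{Re}\,h \ge 0$ on the whole half
plane. Consequently $bD = b + \rho(\nu)h$ has a positive real part for
$\mathrm{Re}\,b \ge 0$, $b \ne 0$. Since $h(0) = 0$ and $h \ge 0$ on the
positive axis, $D(0) = 1 + \rho(\nu)h'(0) \ge 1$. Finally, $D \to 1$ at
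infinity because $h$ is bounded. So $D$ is bounded away from zero. The
Gearhart-Pr\"uss theorem states that a strongly continuous semigroup on a
Hilbert space decays exponentially if the resolvent of its generator
exists and is uniformly bounded on the open right half plane
(\cite{EngelNagel}, Theorem V.1.11). This proves (\ref{Decay}). We may
take $c < \frac12$.

To pair $v$ with growing wave functions we need the decay of its higher
differences in weighted norms, in the spirit of the anisotropic norms
used for hyperbolic flows \cite{FaureSjostrand}. Put $E_j := \sum
\jb{x}^{j-1}(\nabla^j v)^2$. By (\ref{Decay}), $E_1 \le Ce^{-2c\tau}$. For
$j \ge 2$ write $f = \nabla^j v$ and $W = \jb{x}^{j-1}$. The Leibniz rule
gives
\[
\nabla^j(x\Delta v) = (x+j) f(x+1) - x f(x-1) + j f(x)\ .
\]
Multiplying by $Wf$ and summing, we get $jE_j$ plus
\[
\sum_x \left[(x+j)W(x) - (x+1)W(x+1)\right] f(x) f(x+1)\ .
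\]
The bracket is $O(\jb{x}^{j-2})$ and $f$ is a difference of
$\nabla^{j-1}v$, so this sum is $O(E_{j-1})$. It remains to treat
$\nabla^j[(\rho-2x)\Delta v]$. The term in which $i$ differences fall on
$\rho - 2x$ is at most $C\jb{x}^{-1-i}$ times nearby values of
$|\nabla^l v|$, with $l = \min(j-i+1,\, j-1)$. Its square, summed with
the weight $W$, is $O(E_l)$. By the Cauchy-Schwarz inequality,
\[
\partial_\tau E_j \le -E_j + C\,(E_1 + \cdots + E_{j-1})\ .
\]
Induction gives $E_j \le Ce^{-2c\tau}$ for every $j$, and therefore
\begin{equation}\label{Pointwise}
|\nabla^j v(\tau,x)| \le C e^{-c\tau}\jb{x}^{(1-j)/2}\ , \quad j \ge 1\ .
\end{equation}

The derivative $w := \partial_\tau v = -Tv$ is again a solution with
finitely supported initial data, so it obeys (\ref{Pointwise}). Its value
at $x = \nu$ is $O(e^{-c\tau})$ by (\ref{Decay}). Summing its differences
from that point and using its bound on $E_1$, we see that $w$ obeys
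(\ref{Pointwise}) for $j = 0$ as well. Furthermore, a telescoping sum
gives $\partial_\tau \sum |d|\,w^2 = 4w(\tau,\nu)\,w(\tau,\nu-1)$, so $\sum
|d|\,w^2$ stays bounded.

Now introduce the pairing $(v,z) := \sum_x (-1)^n d(x) v(x) z(x)$, for $z$
of polynomial growth and vanishing at $x = 0$ if $\nu = 0$. Summation by
parts gives $(v,Tz) = (Tv,z)$. Let $X := 1 + \nabla$ be the unit shift,
fix $k$ and $m$, and put $l := 2m+2$. As $(X-1)^k$ and $(X+1)^l$ are
coprime, there are polynomials with $\Pi_1(X)(X-1)^k + \Pi_2(X)(X+1)^l =
1$. Inserting this in front of $z$ gives
\begin{eqnarray}
(v,z) & = & \sum_x \alpha\,\nabla^k z + \sum_x \alpha' z\ ,
\label{Split}\\
\alpha & := & \Pi_1(X^{-1})\left[(-1)^n d\,v\right] , \nonumber\\
\alpha' & := & \Pi_2(X^{-1})(1+X^{-1})^l\left[(-1)^n d\,v\right] .
\nonumber
\end{eqnarray}
The seminorm suited to (\ref{PreClass}) is $\|v\|_* := \sum |\alpha|L^{-2}
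+ \sum|\alpha'|\jb{x}^m$. We estimate it for $w$.

On the sequence $(-1)^n d\,w$, the operator $1 + X^{-1}$ acts as a
difference of $d\,w$. By (\ref{Pointwise}) and the Leibniz rule,
$|\nabla^l(d\,w)| \le Ce^{-c\tau}\jb{x}^{-(l+1)/2}$. So the $\alpha'$ sum
is $O(e^{-c\tau})$. The $\alpha$ sum is at most $C\sum|d\,w|L^{-2}$. The
range $\jb{x} \le e^{c\tau}$ contributes $O(e^{-c\tau/2})$ to it, by
(\ref{Pointwise}) with $j = 0$. On the remaining range, $\sum|d|L^{-4} \le
C(1+\tau)^{-3}$, and we apply the Cauchy-Schwarz inequality with the bound
on $\sum|d|\,w^2$. Thus
\begin{equation}\label{Dual}
\|\partial_\tau v\|_* + \|\partial_\tau^2 v\|_* \le C(1+\tau)^{-3/2} ,
\quad \|v\|_* \le C\ .
\end{equation}
The bound on $\partial_\tau^2 v$ is the same estimate applied to the
solution $w$, and the bound on $v$ follows by integration in $\tau$.

We can now prove (B). Taking real and imaginary parts, assume that $t$ is
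real. Increasing $k$ and $m$ if necessary, we may use the same values in
all octants. Then (\ref{PreClass}) holds on the whole sector. For if the
points involved in some $\nabla_I^k$ meet or straddle $x_I = 0$, then $x_I$
is bounded, and we can expand that difference and use (\ref{PreClass})
with $I$ removed from $S$. Choose a solution $v_I$ of the flow for each
direction and define, for $\tau_I \ge 0$,
\begin{equation}\label{Transform}
u(\vec{\tau}) := \sum_{\vec{x}} t(\vec{x}) \prod_I (-1)^{n_I} d(x_I)\,
v_I(\tau_I,x_I)\ .
\end{equation}
Differentiating with respect to $\tau_I$ replaces $t$ by $-T_I t$. By
(\ref{TForm}), $u$ and also $U := \partial_1\partial_2 u$ satisfy
\begin{equation}\label{Wave}
(\partial_1\partial_2 + \partial_2\partial_3 + \partial_3\partial_1)\,U =
0\ .
\end{equation}
Apply (\ref{Split}) in each direction. The eight resulting terms are
controlled by the eight inequalities (\ref{PreClass}), so that $|u| \le
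C\prod_I\|v_I\|_*$, and similarly for the derivatives of $u$. By
(\ref{Dual}), $U$ and its first derivatives are bounded by
$C(1+\tau_1)^{-3/2}(1+\tau_2)^{-3/2}$.

Let $R := \sum_I\tau_I/\sqrt{3}$, and let $\eta$ be the component of
$\vec{\tau}$ orthogonal to $(1,1,1)$. Then (\ref{Wave}) reads
$\partial_R^2 U = \frac12\partial_\eta^2 U$. In the forward light cone
$|\eta| \le R/\sqrt{2}$ one has $|\tau_I - R/\sqrt3| \le
\sqrt{2/3}\,|\eta| \le R/\sqrt3$. This cone therefore lies in the region
$\tau_I \ge 0$, and $\tau_1 + \tau_2 \ge R/\sqrt3$ in it. So $U$ and its
gradient are $O(R^{-3/2})$ there. The energy
\[
e(R) := \int_{|\eta| \le R/\sqrt2} \left[(\partial_R U)^2 +
\tfrac12|\partial_\eta U|^2\right]\dd^2\eta
\]
is non-decreasing, since the disc expands at the speed of propagation.
But $e(R) = O(R^{-1})$, so it vanishes identically. Hence $U$ is constant
in the cone, the constant is zero, and $U(\vec{0}) = 0$.

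The initial data of the $v_I$ were arbitrary, so $\Delta_1\Delta_2 t = 0$
wherever $x_1x_2 \ne 0$. For fixed $x_2 \ne 0$ and $x_3$, the sequence
$\phi := \nabla_1\Delta_2 t$ thus obeys $\phi(x_1) + \phi(x_1-1) = 0$ for
$x_1 \ne 0$. It alternates on each half line, and far out
$\nabla_1^{k-1}\phi = (-2)^{k-1}\phi$. By (\ref{PreClass}) this tends to
zero at both ends, so $\phi = 0$. Repeating the argument in $x_2$ gives
$\nabla_1\nabla_2 t = 0$. The same holds for the other two pairs of
directions, which is equivalent to (\ref{Flat}). This completes the proof
of (B).

Several consequences follow. Let $z \ne 0$ solve (\ref{Ode}) for some
complex $\lambda \ne 0$, with $z(0) = 0$ if $\nu = 0$, and let it be
pre-classical for both signs of $x$. Then $(\partial_\tau v,z) = -4\lambda
e^{-4\lambda\tau}(v|_{\tau=0},z)$ must tend to zero by (\ref{Split}) and
(\ref{Dual}). Hence $\mathrm{Re}\,\lambda > 0$. This proves, for every
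$\nu$, the failure seen for negative constants in
\cite{CartinKhannaSeparable}, and accounts for the failure at $\nu =
\frac12$ in \cite{Date}. Three nonzero separation constants obey $\sum_I
1/\lambda_I = 0$, so they cannot all have positive real parts. Each
direction occurs with both signs among the positively oriented octants.
Therefore {\em no separable solution with nonzero separation constants is
pre-classical for a whole orientation}, and the interference used in (A)
is essential.

In the sector $\vec{\nu} = \vec{0}$, multiplying $t$ by the indicator
function of one octant preserves (\ref{TForm}). The proof of (B) used
only that form of the constraint. A function of the form (\ref{Flat})
which vanishes on the three coordinate planes is zero. Hence a solution
that is pre-classical in one octant of this sector vanishes in that
octant. This recovers the conclusion of \cite{CartinKhanna}, now for the
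exact $d$ and without an assumed expansion of the generating function.

Finally, suppose that a solution has definite parity under orientation
reversal, as is commonly required \cite{AWE}. If it is pre-classical for
one orientation then it is so for both, and it has the form (\ref{Flat})
in each sector. The packets in (A) are not of this form, since $T_1T_2t$
is a packet with the nonzero amplitude $-16\omega_1\omega_2A$. Thus the
asymmetry between the two sides of the singularity, suggested for
separable sequences in \cite{CartinKhannaSeparable}, is forced on every
pre-classical solution other than (\ref{Flat}).

We note the limits of these results. They concern (\ref{Constraint}), and
not the constraints of \cite{Chiou,MMP,AWE,MMW}. We have not constructed a
physical inner product. For sectors with exactly one or two vanishing
$\nu_I$, (B) applies, but we have not decided whether a non-flat solution
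can be pre-classical for a whole orientation.

In summary, every sector that avoids zero volume, including the
half-integer ones, carries exact and gauge invariant solutions which are
pre-classical on one entire side of the singularity. They approach freely
chosen Kasner wave packets at large triads. On the other hand, in no
sector can a solution other than the flat ones be pre-classical on both
sides. Seven octants can be freed of oscillations, but not eight.

\end{document}
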